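\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rl}{R_\ell}

\begin{document}

\title{List Ramsey numbers of complete (hyper-)graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The list Ramsey number $\Rl(H,k)$ is the least $n$ for which the edges of $K_n$ can be given lists of $k$ colours so that every colouring from these lists contains a monochromatic copy of $H$. For the clique $K_s$, this number was known to be exponential in $k$, with a base between $s-1$ and $(s-1)^{(s+1)/2}$. We determine the order of the exponent in both parameters, showing that $\Rl(K_s,k)=2^{\Theta(ks)}$ for all $k\geq2$ and $s\geq3$. The upper bound uses containers for colourings with list constraints, applied to one star at a time. For complete $r$-uniform hypergraphs, we show that the exponent has order $ks^{r-1}$ up to a factor $\log s$.
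\end{abstract}

\maketitle

\section{Introduction}

We treat graphs first and turn to hypergraphs in Section~\ref{sec:hyperintro}. For a graph $H$ and an integer $k\geq2$, the \emph{Ramsey number} $R(H,k)$ is the least $n$ such that every colouring of $E(K_n)$ with $k$ colours contains a monochromatic copy of $H$. It is finite by Ramsey's theorem~\cite{R30}, and the argument of Erd\H{o}s and Szekeres~\cite{ES35} gives $R(K_s,k)\leq k^{ks}$. Here all edges choose among the same $k$ colours. As with the chromatic number, it is natural to let the available colours change from one edge to another.

\begin{definition}[List assignments]
A \emph{list assignment} on a set $U$ is a map $\cL$ that gives each $u\in U$ a finite set $\cL(u)$ of colours. It is a \emph{$k$-list assignment} if all these sets have size $k$. A colouring $\chi$ of $U$ is \emph{compatible} with $\cL$ if $\chi(u)\in\cL(u)$ for every $u\in U$.
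\end{definition}

\begin{definition}[List Ramsey numbers]\label{def:list}
The \emph{list Ramsey number} $\Rl(H,k)$ is the least $n$ for which some $k$-list assignment $\cL$ on $E(K_n)$ has the property that every colouring compatible with $\cL$ contains a monochromatic copy of $H$.
\end{definition}

Taking all lists equal shows that $\Rl(H,k)\leq R(H,k)$. The systematic study of these numbers began with Alon, Buci\'c, Kalvari, Kuperwasser and Szab\'o~\cite{ABKKS}, who showed that the inequality can be very far from tight.

\subsection{The growth of list Ramsey numbers}

Using hypergraph containers, the authors of~\cite{ABKKS} proved that $\Rl(H,k)$ is at most exponential in $k$ for every fixed $H$. Fox, He, Luo and Xu~\cite{FHLX} then found an exponential lower bound for every non-bipartite $H$. For cliques, these results read as follows.

\begin{theorem}[\cite{ABKKS,FHLX}]\label{thm:old}
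For fixed $s\geq3$ and $k\to\infty$,
\[
e^{-1}(s-1)^k\leq\Rl(K_s,k)\leq(s-1+o(1))^{k(s+1)/2}.
\]
\end{theorem}

Fox, He, Luo and Xu asked for the true base of the exponential. Theorem~\ref{thm:old} leaves open whether this base is linear, exponential or superexponential in $s$.

The gap persists when $s$ is allowed to grow. A random colouring gives a lower bound $k^{\Omega(s)}$, and an upper bound $2^{4s^5+4ks\log s}$ is proved in~\cite{ABKKS}. Altogether, the best bounds that we know of in the literature are
\begin{equation}\label{eq:old}
\Omega(k\log s+s\log k)\leq\log\Rl(K_s,k)\leq O\big(\min\{ks\log k,\ ks\log s+s^5\}\big).
\end{equation}
For $k=s$, for instance, they place the exponent between $s\log s$ and $s^2\log s$.

\subsection{List Ramsey numbers of cliques}

Our main theorem closes the gap in~\eqref{eq:old} over the whole range of the parameters.

\begin{theorem}\label{thm:main}
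There is an absolute constant $c>0$ such that, for all $k\geq2$ and $s\geq3$,
\[
2^{cks}\leq\Rl(K_s,k)\leq2^{41ks}.
\]
\end{theorem}

Thus the base is $2^{\Theta(s)}$, and for large $s$ neither side of Theorem~\ref{thm:old} is tight. The upper bound will follow from Theorem~\ref{thm:random}, which says that random lists from a palette of $2k$ colours do the job.

We stress that Theorem~\ref{thm:main} determines the base only up to a constant power. We do not find $\lim_{k\to\infty}\Rl(K_s,k)^{1/k}$ or show that it exists, and we do not improve the known bases $2$ and $4$ for the triangle.

\subsection{Colour classes of bounded chromatic number}

Let $\cH_t$ be the family of graphs of chromatic number greater than $t$, and define $\Rl(\cH_t,k)$ by asking for a monochromatic member of $\cH_t$. It is shown in~\cite{FHLX} that $t^k/e\leq\Rl(\cH_t,k)\leq t^k+1$, and conjectured there that the upper bound is the truth. This has a short proof, independent of the rest of the paper, which we have not seen recorded.

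\begin{proposition}
For all $t\geq2$ and $k\geq1$, we have $\Rl(\cH_t,k)=t^k+1$.
\end{proposition}

\begin{proof}
Let $\cL$ be a $k$-list assignment on $E(K_n)$ with $n\leq t^k$, and let $P$ be the union of the lists. We choose $x_1,\dots,x_n\in[t]^P$ in turn, so that for all $u<v$ some $i\in\cL(uv)$ has $x_u(i)\neq x_v(i)$. A uniformly random $x_v$ fails this condition for a given $u$ with probability $t^{-k}$. There are fewer than $t^k$ earlier vertices, so a suitable $x_v$ exists. Give each edge $uv$ such a colour $i$. Then $v\mapsto x_v(i)$ is a proper $t$-colouring of the graph formed by the edges of colour $i$.
\end{proof}

\subsection{Hypergraphs}\label{sec:hyperintro}

Write $K_n^{(r)}$ for the complete $r$-uniform hypergraph, or $r$-graph, on $n$ vertices. Definition~\ref{def:list} extends to $r$-graphs with $K_n^{(r)}$ in place of $K_n$. Ordinary Ramsey numbers of complete $r$-graphs grow like towers whose height increases with $r$. In contrast, it was proved in~\cite{ABKKS} that
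\[
\log\Rl(K_s^{(r)},k)\leq4s^{3r-1}+4ks^{r-1}\log s.
\]
For fixed $r$, the bound of~\cite{FHLX} and a random colouring give only $\Omega(k\log s+s^{r-1}\log k)$ from below. We determine the exponent up to a logarithmic factor.

\begin{theorem}\label{thm:hyper}
For every $r\geq2$ there is $c_r>0$ such that, for all $k\geq2$ and $s>r$,
\[
c_rks^{r-1}\leq\log\Rl(K_s^{(r)},k)\leq20rks^{r-1}\log s.
\]
\end{theorem}

The main new content here is the lower bound. The upper bound comes from running the argument of~\cite{ABKKS} with a container lemma that is efficient in the uniformity, in the spirit of~\cite{BS20,CS}.

\subsection{Related work}

We phrase Lemma~\ref{lem:listcont} using the device with which Alvarado, Kohayakawa, Morris and Mota~\cite{AKMM} proved a canonical Ramsey theorem with list constraints in random graphs, building on Nenadov and Steger~\cite{NS16}. They place several copies of the edge set side by side, one for each entry of a list, so that a colouring becomes a subset of a single ground set. They then apply the container method~\cite{BMS,ST} to that ground set and show that the random graph fits no container. We use this device on the edges at one vertex, and in our setting it is the lists that are random.

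Our upper bound has several other debts. Random lists were first combined with containers in~\cite{ABKKS}. The container lemma that we use is a simplified form of one of Campos and Samotij~\cite{CS}. Arag\~ao, Campos, Dahia, Filipe and Marciano~\cite{ACDFM}, in their work on induced Ramsey numbers, take a union bound over all colourings inside a small vertex set and apply containers to the neighbourhoods of the vertices outside it. We do the same. Finally, Erd\H{o}s--Szekeres steps that make progress in many colours at once are familiar from set-colouring Ramsey numbers, where each edge really carries many colours; see Conlon, Fox, He, Mubayi, Suk and Verstra\"ete~\cite{CFHMSV}. What we add is a way to take such a step when each edge carries just one colour.

For the lower bound, we follow~\cite{FHLX} in giving each colour its own random homomorphism. Overlaying random blow-ups and treating the uncovered edges separately is an idea from the work of Alon and R\"odl~\cite{AR}, Conlon and Ferber~\cite{CF}, Wigderson~\cite{W} and Sawin~\cite{S}. The new difficulty is that, with arbitrary lists, no colour can be set aside for the uncovered edges.

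List Ramsey numbers of stars, matchings and star-like trees are studied in~\cite{ABKKS,ZMZ}, and the list Ramsey property of random graphs in~\cite{KS}.

\subsection{Organisation and conventions}

Section~\ref{sec:prelims} contains our two tools and Section~\ref{sec:outline} explains how they are used. Section~\ref{sec:proof} proves the upper bound for graphs and the lower bound for all uniformities. The upper bound for hypergraphs is in Section~\ref{sec:hyper}. We write $\log$ for the binary logarithm and $\ln$ for the natural one, and we identify hypergraphs with their edge sets. We have not optimised any constants.

\section{Preliminaries}\label{sec:prelims}

For a finite set $\Omega$, let $\Omega_p$ be the random subset that contains each element independently with probability $p$. A family of sets is \emph{decreasing} if it is nonempty and closed under taking subsets. Whenever $r$ and $s$ are given, we write
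\[
h:=\binom sr\qquad\text{and}\qquad D:=\binom{s-1}{r-1},
\]
so that $sD=rh$ and $(s/r)^{r-1}\leq D\leq s^{r-1}$.

\subsection{The method of containers}

The next lemma covers a decreasing family by few containers, each of which almost belongs to the family after random sparsification. It is a version of the hard-core container theorem of Campos and Samotij~\cite{CS}. We give a proof because we need the conclusion as a coupling. No parameter depends on the size of the forbidden sets, which is what makes our bounds uniform in $s$.

\begin{lemma}[Containers]\label{lem:containers}
Let $\cI$ be a decreasing family of subsets of a finite set $\Omega$, let $\delta,x\in(0,1)$ and put $p=\delta x/2$. There is a family $\cC$ of at most $\exp(2\sqrt x\,|\Omega|)$ subsets of $\Omega$ with the following properties.
\begin{enumerate}[(a)]
\item Every $I\in\cI$ is contained in some $C\in\cC$.
\item For every $C\in\cC$ there are random sets $Y\subseteq X$ such that $X\sim\Omega_p$, the set $Y$ always belongs to $\cI$, and $\Pr[w\in X\setminus Y]\leq\delta p$ for each $w\in C$.
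\end{enumerate}
\end{lemma}

\begin{proof}
For $S\subseteq\Omega$, let $f(S):=\Pr[S\cup\Omega_p\in\cI]$. If $S\in\cI$, then $f(S)\geq(1-p)^{|\Omega|}\geq e^{-2p|\Omega|}$, and we define
\[
C(S):=\{w\in\Omega:f(S\cup\{w\})\geq(1-\delta)f(S)\}\supseteq S.
\]
Let $\cC:=\{C(S):S\in\cI,\ |S|\leq x|\Omega|\}$. Since $x\ln(e/x)\leq2\sqrt x$, we have $|\cC|\leq(e/x)^{x|\Omega|}\leq\exp(2\sqrt x\,|\Omega|)$.

For (a), let $S$ be a maximal subset of $I$ with $f(S)\leq(1-\delta)^{|S|}$; note that the empty set satisfies this inequality. Then $e^{-2p|\Omega|}\leq e^{-\delta|S|}$, so $|S|\leq x|\Omega|$. By maximality, each $w\in I\setminus S$ satisfies
\[
f(S\cup\{w\})>(1-\delta)^{|S|+1}\geq(1-\delta)f(S).
\]
Hence $I\subseteq C(S)$.

For (b), let $C=C(S)$ and let $Y$ have the law of $\Omega_p$ conditioned on $S\cup\Omega_p\in\cI$. Then $Y\in\cI$, and for $w\in C$,
\[
\Pr[w\in Y]=p\,\frac{f(S\cup\{w\})}{f(S)}\geq(1-\delta)p.
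\]
As $\cI$ is decreasing, the conditional probability that an element $w$ lies in $Y$, given $Y\setminus\{w\}$, is either $p$ or $0$. So if we reveal $Y$ one element at a time, each element is included with conditional probability at most $p$. We can therefore couple $Y$ with $X\sim\Omega_p$ so that $Y\subseteq X$. For $w\in C$ this gives $\Pr[w\in X\setminus Y]=p-\Pr[w\in Y]\leq\delta p$.
\end{proof}

\subsection{Random blow-ups}

For the lower bound, each colour will be given an independent copy of the following random $r$-graph.

\begin{lemma}\label{lem:layer}
Let $r\geq2$ and $\theta=1/(20r)$, let $s$ be large enough in terms of $r$, and put $M=\lfloor2^{2\theta D}\rfloor$. For every $n$ there is a random pair $(\phi,G)$, where $\phi\colon[n]\to[M]$ is a uniformly random map and $G$ is an $r$-graph on $[n]$, such that:
\begin{enumerate}[(i)]
\item $\phi$ is injective on every edge of $G$;
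\item every $s$-set on which $\phi$ is injective spans at most $3h/4$ edges of $G$;
\item for every $s$-set $Q\subseteq[n]$ and every $B\subseteq\binom Qr$, we have $\Pr[B\cap G=\emptyset]\leq2^{-\theta|B|/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a uniformly random $r$-graph on $[M]$, independent of $\phi$, and let $G^*$ consist of the $r$-sets $e\subseteq[n]$ with $\phi(e)\in\Gamma$. Call $\Gamma$ \emph{bad} if some $s$-set spans more than $3h/4$ of its edges. By Hoeffding's inequality,
\[
\Pr[\Gamma\text{ is bad}]\leq M^se^{-h/8}\leq2^{h/10}e^{-h/8}\leq2^{-0.08h}.
\]
Put $G=\emptyset$ if $\Gamma$ is bad and $G=G^*$ otherwise. Then (i) and (ii) hold.

For (iii), we may assume that $B\neq\emptyset$. Reveal $\phi$ on $Q$ one vertex at a time, and call a vertex a \emph{repeat} if its image has appeared before. Given the past, each vertex is a repeat with probability at most $s/M$. So the number $Z$ of repeats satisfies
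\[
\Ex\,2^{\theta DZ}\leq(1+2^{\theta D}s/M)^s\leq\exp(2^{\theta D}s^2/M).
\]
At least $|B|-DZ$ members of $B$ contain no repeat, and $\phi$ maps these to distinct $r$-sets. Therefore
\[
\Pr[B\cap G^*=\emptyset\mid\phi]\leq2^{-\max\{|B|-DZ,\,0\}}\leq2^{-\theta(|B|-DZ)}.
\]
Taking expectations and using $\theta|B|\leq h/40$, we obtain
\[
\Pr[B\cap G=\emptyset]\leq2^{-\theta|B|}\big(\exp(2^{\theta D}s^2/M)+2^{-h/20}\big).
\]
The expression in brackets tends to $1$ as $s\to\infty$. For large $s$ it is thus at most $2^{\theta/2}\leq2^{\theta|B|/2}$.
\end{proof}

\section{Outline of the proof}\label{sec:outline}

The two upper bounds in~\eqref{eq:old} lose their logarithms for different reasons. The Erd\H{o}s--Szekeres argument shrinks the vertex set by a factor $k$ in order to lower the clique number of one colour by one, and it does so about $ks$ times. The container argument of~\cite{ABKKS} handles the whole colouring at once, but a $K_s$-free graph may miss only a $1/(s-1)$ fraction of the pairs, and this costs a factor $\log s$. Our aim is to lower the clique numbers of $k$ colours at once, while shrinking the vertex set by only $2^{O(k)}$.

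Give each edge a random list of $k$ colours from $[2k]$. Suppose that we have a compatible colouring in which colour $i$ contains no $K_{a_i}$, and fix a vertex set $U$. For $v\notin U$, the neighbourhoods of $v$ in the various colours are disjoint, so moving into one of them helps with one colour only. However, the colouring of the edges from $v$ to $U$ is a subset of $U\times[2k]$ whose $i$-th layer contains no $K_{a_i-1}$ of colour $i$. It therefore lies in a container, and the layers of a container may overlap.

In fact they must overlap. If the container offered at most $k$ colours to many vertices $u$, then one of the random lists $\cL(uv)$ would be likely to miss them all. So we find $k$ layers with a large common intersection. By Lemma~\ref{lem:containers}(b), one sparse random subset of this intersection, after a few deletions, contains no $K_{a_i-1}$ of colour $i$ for any of these $k$ colours. The price of sampling is paid only once. Fewer than $2s$ such steps give the following theorem.

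\begin{theorem}[Random lists]\label{thm:random}
Let $k\geq2$, $s\geq3$ and $n=2^{41ks}$. Give the edges of $K_n$ independent, uniformly random $k$-subsets of $[2k]$ as lists. With probability at least $1-1/n$, every compatible colouring contains a monochromatic $K_s$.
\end{theorem}

For the lower bound, each colour $i$ has its own pair $(\phi_i,G_i)$ from Lemma~\ref{lem:layer}, and an edge takes a colour $i$ from its list with $e\in G_i$ whenever it can. The remaining edges have to share these same colours. We colour them so that $\phi_i$ stays injective on every edge of colour $i$. A monochromatic clique must then contain many of the remaining edges, which is very unlikely.

\begin{theorem}[Arbitrary lists]\label{thm:lower}
For every $r\geq2$ there is $c_r>0$ such that the following holds for all $k\geq2$, $s>r$ and $n\leq2^{c_rks^{r-1}}$. Every $k$-list assignment on $E(K_n^{(r)})$ has a compatible colouring with no monochromatic $K_s^{(r)}$.
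\end{theorem}

Theorem~\ref{thm:random} and the case $r=2$ of Theorem~\ref{thm:lower} together give Theorem~\ref{thm:main}.

\section{Proof}\label{sec:proof}

\subsection{A ground set encoding colourings}

Following~\cite{AKMM}, we view colourings of a set $U$ as subsets of $U\times[m]$. A container in this ground set is then itself a list assignment on $U$.

\begin{lemma}[List containers]\label{lem:listcont}
Let $\cI_1,\dots,\cI_m$ be decreasing families of subsets of a finite set $U$, let $\delta,\eta\in(0,1)$ and put $p=\delta\eta^2/(8m^2)$. There is a family $\cC$ of at most $e^{\eta|U|}$ list assignments $C\colon U\to2^{[m]}$ with the following properties.
\begin{enumerate}[(a)]
\item Every colouring $\chi\colon U\to[m]$ with $\chi^{-1}(i)\in\cI_i$ for all $i$ is compatible with some $C\in\cC$.
\item For every $C\in\cC$ and $i\in[m]$ there are random sets $Y\subseteq X$ such that $X\sim U_p$, the set $Y$ always belongs to $\cI_i$, and $\Pr[u\in X\setminus Y]\leq\delta p$ whenever $i\in C(u)$.
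\item Let $C\in\cC$, let $T\subseteq[m]$ satisfy $1\leq|T|\leq1/(2\delta)$, and let $W\subseteq U$ be such that $T\subseteq C(u)$ for all $u\in W$. Then some $W'\subseteq W$ with $|W'|\geq p|W|/2$ belongs to $\cI_i$ for every $i\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega=U\times[m]$, and let $\cI$ consist of the sets $I\subseteq\Omega$ such that, for every $i$, the $i$-th layer $\{u:(u,i)\in I\}$ belongs to $\cI_i$. Apply Lemma~\ref{lem:containers} with $x=\eta^2/(4m^2)$, noting that $2\sqrt x\,|\Omega|=\eta|U|$ and $\delta x/2=p$. Read each container $C$ as the list assignment $C(u)=\{i:(u,i)\in C\}$. Part (a) follows because $\{(u,\chi(u)):u\in U\}\in\cI$. Part (b) follows by restricting the coupling of Lemma~\ref{lem:containers}(b) to the $i$-th layer.

For (c), sample a single set $X\sim U_p$. For each $i\in T$, sample $Y_i$ according to the conditional law of $Y$ given $X$ in the coupling that (b) provides for $i$. The set $W'=W\cap\bigcap_{i\in T}Y_i$ belongs to $\cI_i$ for every $i\in T$. Each $u\in W$ lies in $W'$ with probability at least $p-|T|\delta p\geq p/2$, so some outcome has $|W'|\geq p|W|/2$.
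\end{proof}

\subsection{Lowering many clique numbers at once}

In this subsection and the next, $k$, $s$ and $n$ are as in Theorem~\ref{thm:random}, and $\cL$ is the random list assignment defined there.

\begin{definition}[$a$-free colourings]
Let $a\in\{2,\dots,s\}^{2k}$. An edge colouring with colours in $[2k]$ is \emph{$a$-free} on a vertex set $S$ if, for each $i\in[2k]$, there is no copy of $K_{a_i}$ of colour $i$ inside $S$.
\end{definition}

We write $\one_T$ for the indicator vector of a set $T\subseteq[2k]$.

\begin{lemma}\label{lem:step}
With probability at least $1-1/n$, the following holds for every $S\subseteq[n]$ with $|S|\geq2^{10k}\ln n$, every $a\in\{2,\dots,s\}^{2k}$ and every colouring $\chi$ that is compatible with $\cL$ and $a$-free on $S$. There are $T\subseteq[2k]$ with $|T|=k$ and $S'\subseteq S$ with $|S'|\geq2^{-20k}|S|$ such that $a-\one_T\in\{2,\dots,s\}^{2k}$ and $\chi$ is $(a-\one_T)$-free on $S'$.
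\end{lemma}

\begin{proof}
Put
\[
\eta=4^{-k}/4,\qquad\delta=1/(2k),\qquad A=16k\cdot4^k,\qquad N_0=32\cdot4^k\ln n.
\]
A \emph{configuration of order $N$} is a tuple $(U,V,a,\psi)$, where $U,V\subseteq[n]$ are disjoint sets with $|U|=N$ and $|V|=AN$, where $a\in\{2,\dots,s\}^{2k}$, and where $\psi\colon\binom U2\to[2k]$ is any colouring.

Given a configuration, let $\cI_i$ be the family of subsets of $U$ that contain no $K_{a_i-1}$ of colour $i$ under $\psi$. A single vertex counts as a $K_1$ of every colour, so $\cI_i=\{\emptyset\}$ if $a_i=2$. Fix a family $\cC$ as in Lemma~\ref{lem:listcont}, applied with $m=2k$. This family depends on the configuration but not on $\cL$, and the corresponding value of $p$ is $2^{-4k-10}k^{-3}$.

Call $C\in\cC$ \emph{thin} if $|C(u)|\leq k$ for at least $N/2$ vertices $u\in U$. Call $v\in V$ \emph{trapped} if there is a thin $C\in\cC$ with $\cL(uv)\cap C(u)\neq\emptyset$ for all $u\in U$.

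We first show that, with probability at least $1-1/n$, every configuration of order at least $N_0$ has a vertex in $V$ that is not trapped. If $|C(u)|\leq k$, then $\cL(uv)$ is disjoint from $C(u)$ with probability at least $\binom{2k}k^{-1}\geq4\eta$. Hence, for a fixed configuration and a fixed $v\in V$,
\[
\Pr[v\text{ is trapped}]\leq e^{\eta N}(1-4\eta)^{N/2}\leq e^{-\eta N}.
\]
These events are independent for different $v$, so all of $V$ is trapped with probability at most $e^{-\eta AN^2}=e^{-4kN^2}$. For $N\geq N_0$, the numbers of choices for $(U,V)$, for $a$ and for $\psi$ are at most
\[
n^{2AN}\leq e^{kN^2},\qquad s^{2k}\leq e^{kN^2}\qquad\text{and}\qquad(2k)^{N^2/2}\leq e^{kN^2},
\]
respectively. The probability of failure is therefore at most $\sum_{N\geq N_0}e^{-kN^2}\leq1/n$.

Suppose from now on that $\cL$ has this property, and let $S$, $a$ and $\chi$ be as in the statement. Put $N=\lceil|S|/(2A)\rceil$. As $k\geq2$, we have $|S|\geq2^{10}k\cdot16^k\ln n=2AN_0$. In particular $N\geq N_0$ and $|S|\geq4A$, and the latter gives $(A+1)N\leq|S|$. We may thus choose disjoint sets $U,V\subseteq S$ of sizes $N$ and $AN$. Let $\psi$ be the restriction of $\chi$ to the pairs in $U$, and take a vertex $v\in V$ that is not trapped in the configuration $(U,V,a,\psi)$.

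For each $i$, the set $\{u\in U:\chi(uv)=i\}$ belongs to $\cI_i$, since a $K_{a_i-1}$ of colour $i$ inside it would form a $K_{a_i}$ of colour $i$ with $v$. By Lemma~\ref{lem:listcont}(a), some $C\in\cC$ satisfies $\chi(uv)\in C(u)$ for all $u\in U$. We also have $\chi(uv)\in\cL(uv)$, and $v$ is not trapped, so $C$ is not thin. Thus more than $N/2$ vertices $u$ have $|C(u)|>k$. By the pigeonhole principle, there is a $k$-set $T\subseteq[2k]$ for which $W=\{u\in U:T\subseteq C(u)\}$ has size at least $N/(2\cdot4^k)$.

Lemma~\ref{lem:listcont}(c) now gives a set $S'\subseteq W$ that belongs to $\cI_i$ for every $i\in T$ and satisfies
\[
|S'|\geq\frac p2\cdot\frac1{2\cdot4^k}\cdot\frac{|S|}{2A}=2^{-8k-17}k^{-4}|S|\geq2^{-20k}|S|.
\]
As $S'$ is nonempty, we must have $a_i\geq3$ for all $i\in T$. By the definition of $\cI_i$, the colouring $\chi$ is $(a-\one_T)$-free on $S'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}

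Suppose that $\cL$ satisfies the conclusion of Lemma~\ref{lem:step} and that some compatible colouring $\chi$ has no monochromatic $K_s$. Then $\chi$ is $a^0$-free on $S_0=[n]$, where $a^0=(s,\dots,s)$.

Applying the lemma repeatedly, we obtain sets $S_j$ with $|S_j|\geq2^{-20kj}n$ and vectors $a^j\in\{2,\dots,s\}^{2k}$ with coordinate sum $2ks-kj$, such that $\chi$ is $a^j$-free on $S_j$. For $j\leq2s-4$ we have
\[
|S_j|\geq2^{ks+80k}\geq2^{10k}\cdot41ks\geq2^{10k}\ln n,
\]
so the lemma applies to $S_j$. We therefore reach $j=2s-3$. But then $a^j$ has coordinate sum $3k$, although each of its $2k$ coordinates is at least $2$. This is a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix $r$, and let $\theta$ and $M$ be as in Lemma~\ref{lem:layer}. Choose $s_0=s_0(r)$ so that, for all $s\geq s_0$, that lemma applies and $2^{\theta D/32}r^2/M<1/2$. Since $D\geq(s/r)^{r-1}$, it suffices to find the colouring when $s\leq n\leq2^{ckD}$, for some $c=c(r)>0$. Let $\cL$ be a $k$-list assignment on $E(K_n^{(r)})$. The first two cases below are standard.

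\smallskip
\emph{Case 1: $s<s_0$.} Here $D$ is bounded in terms of $r$, so we may assume that $n\leq(1-r!/r^r)^{-k/r}$. As in~\cite{FHLX}, give each colour an independent uniformly random map $[n]\to[r]$. The expected number of edges on which none of the maps from their list is injective is $\binom nr(1-r!/r^r)^k<1$. So for some choice of maps, every edge can take a colour whose map is injective on it. Each colour class is then $r$-partite and contains no $K_s^{(r)}$.

\smallskip
\emph{Case 2: $k<32/\theta$.} Here $k$ is bounded in terms of $r$, so we may assume that $n\leq2^{D/(2r)}=2^{h/(2s)}$. Colour the edges independently and uniformly from their lists. The expected number of monochromatic $s$-sets is at most $\binom nsk^{1-h}<2^{h/2}2^{1-h}\leq1$.

\smallskip
\emph{Case 3: $s\geq s_0$ and $k\geq32/\theta$.} We may assume that $n\leq2^{\theta kD/(32r)}=2^{\theta kh/(32s)}$. For each colour $i$ that appears in a list, take an independent copy $(\phi_i,G_i)$ of the pair from Lemma~\ref{lem:layer}. Call an edge $e$ \emph{bare} if $e\notin G_i$ for all $i\in\cL(e)$. We claim that with positive probability both of the following hold.
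\begin{enumerate}[(1)]
\item Every edge $e$ has a colour $i\in\cL(e)$ for which $\phi_i$ is injective on $e$.
\item Every $s$-set contains fewer than $h/4$ bare edges.
\end{enumerate}

The probability that (1) fails is at most $n^r(r^2/M)^k\leq(2^{\theta D/32}r^2/M)^k<1/2$. For (2), fix an $s$-set $Q$ and a family $B\subseteq\binom Qr$ with $|B|\geq h/4$. Put $B_i=\{e\in B:i\in\cL(e)\}$, so that $\sum_i|B_i|=k|B|$. By independence and Lemma~\ref{lem:layer}(iii),
\[
\Pr[\text{all edges of $B$ are bare}]=\prod_i\Pr[B_i\cap G_i=\emptyset]\leq2^{-\theta k|B|/2}\leq2^{-\theta kh/8}.
\]
There are at most $n^s2^h\leq2^{\theta kh/16}$ choices for $(Q,B)$. Hence (2) fails with probability at most $2^{-\theta kh/16}<1/2$, and the claim follows.

Fix an outcome satisfying (1) and (2). Give each edge $e$ that is not bare a colour $i\in\cL(e)$ with $e\in G_i$, and give each bare edge a colour as in (1). By Lemma~\ref{lem:layer}(i), the map $\phi_i$ is then injective on every edge of colour $i$.

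Suppose that an $s$-set $Q$ is monochromatic in colour $i$. Any two vertices of $Q$ lie in a common edge inside $Q$, so $\phi_i$ is injective on $Q$. By Lemma~\ref{lem:layer}(ii), at least $h/4$ edges inside $Q$ are not in $G_i$. These edges received colour $i$, so they are bare, contrary to (2).\qed

\section{Hypergraphs}\label{sec:hyper}

The lower bound in Theorem~\ref{thm:hyper} is given by Theorem~\ref{thm:lower}. For the upper bound, we apply Lemma~\ref{lem:listcont} to the whole edge set at once. Put
\[
n=h^{20kD},\qquad m=4hk,\qquad\delta=\frac1{9h^2},\qquad\eta=\frac{(4eh)^{-k}}{8h}.
\]
Since $\log n\leq20rks^{r-1}\log s$, it suffices to show that $\Rl(K_s^{(r)},k)\leq n$.

Let $U=E(K_n^{(r)})$, let each of $\cI_1,\dots,\cI_m$ be the family of $K_s^{(r)}$-free $r$-graphs on $[n]$, and take $\cC$ and $p$ from Lemma~\ref{lem:listcont}. As $h\geq s\geq3$ and $k\geq2$,
\[
1/p=73728\,h^6k^2(4eh)^{2k}\leq h^{17+9k}\leq h^{18k},
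\]
and so $n\geq2s^2p^{-D}$.

\begin{lemma}\label{lem:density}
For all $C\in\cC$ and $i\in[m]$, the $r$-graph $F=\{f\in U:i\in C(f)\}$ has fewer than $(1-1/(2h))|U|$ edges.
\end{lemma}

\begin{proof}
Suppose not. A random $s$-set then contains on average at most $1/2$ non-edges of $F$, so at least half of all $s$-sets span cliques in $F$. Take $Y\subseteq X$ as in Lemma~\ref{lem:listcont}(b), and let $Z$ be the number of copies of $K_s^{(r)}$ in $X\cap F$. Then $\Ex Z\geq\frac12\binom nsp^h$.

For $f\in U$, let $Z_f$ count the $s$-sets $Q\supseteq f$ with $\binom Qr\setminus\{f\}\subseteq X$. This variable is independent of the event $f\in X$ and has mean $\mu=\binom{n-r}{s-r}p^{h-1}$. Two independent uniformly random $s$-sets containing $f$ share exactly $j$ vertices with probability at most $(s^2/n)^{j-r}$. In that case they share $\binom jr-1\leq(j-r)D$ edges other than $f$. Hence
\[
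\Ex Z_f^2\leq\mu^2\sum_{j=r}^s\big(s^2p^{-D}/n\big)^{j-r}\leq2\mu^2.
\]
Since $Y$ is $K_s^{(r)}$-free, every clique counted by $Z$ has an edge in $F\cap(X\setminus Y)$. By the Cauchy--Schwarz inequality,
\[
\Ex Z\leq\sum_{f\in F}\Ex\big[\one_{f\in X\setminus Y}\cdot\one_{f\in X}Z_f\big]\leq|U|\sqrt{\delta p}\,\sqrt{2p\mu^2}=h\sqrt{2\delta}\binom nsp^h.
\]
As $h\sqrt{2\delta}=\sqrt2/3<1/2$, this is a contradiction.
\end{proof}

Now let $\cL$ give the edges independent, uniformly random $k$-subsets of $[m]$, and fix $C\in\cC$. Summing Lemma~\ref{lem:density} over the colours gives
\[
\sum_{f\in U}\big(m-|C(f)|\big)\geq\frac{m|U|}{2h}=2k|U|.
\]
So at least $k|U|/m=|U|/(4h)$ edges $f$ satisfy $|C(f)|\leq m-k$. For each of them, $\cL(f)$ is disjoint from $C(f)$ with probability at least $\binom mk^{-1}\geq(4eh)^{-k}$. The probability that $\cL(f)$ meets $C(f)$ for every $f\in U$ is therefore at most $e^{-2\eta|U|}$.

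As $|\cC|\leq e^{\eta|U|}$, there is a choice of $\cL$ such that no colouring is compatible with both $\cL$ and a member of $\cC$. By Lemma~\ref{lem:listcont}(a), every colouring compatible with this $\cL$ contains a monochromatic $K_s^{(r)}$. This proves Theorem~\ref{thm:hyper}.\qed

\medskip
For $r\geq3$, the link of a vertex is an $(r-1)$-graph rather than a set of vertices. The sample in Lemma~\ref{lem:listcont}(c) is then no longer a vertex set on which the argument can be repeated, so the proof of Theorem~\ref{thm:random} does not carry over. We do not know whether the factor $\log s$ in Theorem~\ref{thm:hyper} is needed for these uniformities.

\end{document}
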